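\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{protocol}{Protocol}

\begin{document}

\title{A Short Proof of the Oblivious Transfer Capacity of the Wiretapped Binary Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mishra, Dey, Prabhakaran and Diggavi determined the oblivious transfer capacity of a binary erasure channel that is wiretapped through a second, independent erasure channel, both with collusion (2-privacy) and without it (1-privacy). We give a short, self-contained proof of both formulas. A single linear protocol, which never aborts, attains both capacities for all erasure probabilities. The converse rests on one induction over the steps of a protocol and a guessing argument. Beyond the basic rules for entropy, we use only the inequalities of Fano and Hoeffding.
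\end{abstract}

\section{Introduction}

Secure computation lets parties who do not trust each other evaluate a function while keeping their inputs private. For two parties with only a noiseless link, most functions cannot be evaluated with unconditional security \cite{Kush}, but a noisy channel removes this obstacle \cite{CK}.

The usual route is through oblivious transfer (OT), from which any secure two-party computation can be built \cite{Kilian}. In 1-of-2 string OT, Bob retrieves one of Alice's two strings. He must learn nothing about the other, and she must not learn which one he took. The best string length per channel use is the OT capacity, introduced in \cite{NW}. For honest-but-curious parties, \cite{AC} gives general upper bounds and finds the capacity of the binary erasure channel (BEC).

Mishra, Dey, Prabhakaran and Diggavi \cite{MDPD14} added an eavesdropper, Eve, who listens through an independent BEC, and found the capacity with and without collusion. Their protocol uses four index sets, the key agreement scheme of \cite{MW}, and a key-expanding code analysed by Sanov's theorem. Their converse invokes the secret key bound of \cite{AC93} and three results of \cite{AC}: the OT bound, a conditional independence lemma, and a continuity estimate for conditional entropy. The journal version \cite{MDPD17} is the closest work to ours. It has a simpler protocol, which applies universal hashing to two enlarged index sets of prescribed size, an idea that goes back to \cite{AC}. In \cite{PKL}, this protocol is extended to correlated erasures under 1-privacy, with a converse that builds on \cite{AC,MDPD17}.

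We prove the two theorems of \cite{MDPD14} from first principles. There are three simplifications.
\begin{itemize}
\item Bob's two index sets come from the two ends of the unit interval, and their sizes are left random. His privacy is then an exact symmetry, and there is no abort event and no division into parameter regimes. Secrecy of the strings reduces to the fact that enough random vectors span $\mathbb{F}_2^m$, so no privacy amplification theorem is needed.
\item One inequality gives the secret key bound and, when applied to an eavesdropper without erasures, also the conditional independence lemma.
\item An argument about a single error bit replaces the continuity estimate. It shows that the channel inputs and the transcript determine both strings. All the remaining upper bounds then follow by counting erased bits.
\end{itemize}

Several ingredients are borrowed. Swapping a good and a bad set, and hashing them, are as in \cite{AC,MDPD17}. Labelling indices independently is standard, see \cite{AC,SWY,SC}, although there the sets are afterwards cut to a fixed size. The rank criterion for secrecy under erasures is familiar from \cite{OW}. The induction is the secret key converse of \cite{Maurer,AC93}, specialized to erasures. The counting step is the one used for Eve in \cite{MDPD14,PKL}.

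Section~\ref{sec:def} sets up the model and states the theorems. Section~\ref{sec:ach} proves achievability and Section~\ref{sec:conv} the converse. The two lemmas behind the converse are proved in the appendices.

\section{Problem Definition and Statement of Results}
\label{sec:def}

The model is that of \cite{MDPD14}. Alice holds $K_0,K_1\in\mathbb{F}_2^m$ and Bob holds a bit $C$. These three are uniform and independent, and we write $\overline{C}=1-C$. A bit $X$ sent by Alice reaches Bob as $Y$ through a BEC($\epsilon_1$) and Eve as $Z$ through a BEC($\epsilon_2$). All erasures are independent of each other and of the past. Alice and Bob also have a free noiseless public channel, which Eve hears. Both follow the protocol, and Eve never transmits.

\begin{definition}
In an \emph{$(m,n,k)$ protocol}, Alice and Bob first draw private random variables $M$ and $N$, independent of each other and of the inputs. There follow $k$ steps on a fixed schedule. In $n$ of them Alice sends a bit over the erasure channels, and in each of the others one party sends a public message. Every transmission is a function of what its sender knows at the time. With $F$ the public transcript, the final \emph{views} of Alice, Bob and Eve are
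\begin{gather*}
U=(K_0,K_1,M,F),\qquad V=(C,N,F,Y^n),\\
W=(F,Z^n).
\end{gather*}
Bob outputs a function $\hat K_C$ of $V$.
\end{definition}

Note that $X^n$ is a function of $U$.

\begin{definition}
A number $R\ge0$ is an \emph{achievable 2-private rate} if some sequence of protocols has $m/n\to R$ and
\begin{align}
P[\hat K_C\ne K_C]&\to0, \label{eq:err}\\
I(K_{\overline C};V,W)&\to0, \label{eq:bob}\\
I(C;U,W)&\to0, \label{eq:alice}\\
I(K_0,K_1,C;W)&\to0 \label{eq:eve}
\end{align}
as $n\to\infty$. It is an \emph{achievable 1-private rate} if the same holds with $W$ deleted from \eqref{eq:bob} and \eqref{eq:alice}. The suprema of these rates are the capacities $C_{2P}$ and $C_{1P}$.
\end{definition}

The following results of \cite{MDPD14} hold for all $\epsilon_1,\epsilon_2\in[0,1]$.

\begin{theorem}
\label{thm:2}
$C_{2P}=\rho_2$, where
\[ \rho_2:=\epsilon_2\min\{\epsilon_1,1-\epsilon_1\}. \]
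\end{theorem}

\begin{theorem}
\label{thm:1}
$C_{1P}=\rho_1$, where
\[ \rho_1:=\min\{\epsilon_1,\ \epsilon_2/2,\ \epsilon_2(1-\epsilon_1)\}. \]
\end{theorem}

The three terms of $\rho_1$ attain the minimum for $\epsilon_1<\epsilon_2/2$, for $\epsilon_2/2\le\epsilon_1<1/2$, and for $\epsilon_1\ge1/2$, respectively. This gives the piecewise form stated in \cite{MDPD14}.

We quote two standard inequalities. \emph{Fano:} if an $\ell$-bit string $K$ can be guessed from $O$ with error probability $\eta$, then $H(K|O)\le1+\eta\ell$. \emph{Hoeffding} \cite{Hoef}: for $t>0$, a binomial $(n,q)$ variable is at most $n(q-t)$ with probability at most $e^{-2nt^2}$.

\section{Proof of Achievability}
\label{sec:ach}

In the scheme of \cite{AC}, Alice transmits random bits. Bob names a good set of positions that he received and a bad set that he missed, in an order determined by $C$. Alice then masks each string using the bits in the corresponding set. We keep this outline, but let each mask be a random linear combination of the bits in its set. Such a mask is defined for a set of any size. By the next lemma, it will be uniform to anyone who misses somewhat more than $m$ of those bits.

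\begin{lemma}
\label{lem:span}
Fix $0\le r<q$ and let $m=\lfloor nr\rfloor$. Let $J\subseteq\{1,\dots,n\}$ contain each index independently with probability $q$. Let $a_1,\dots,a_n$ be i.i.d.\ uniform in $\mathbb{F}_2^m$ and independent of $J$. Then the probability that $\{a_i:i\in J\}$ fails to span $\mathbb{F}_2^m$ is exponentially small in $n$.
\end{lemma}

\begin{IEEEproof}
Failure means that some nonzero vector is orthogonal to every $a_i$ with $i\in J$. Given $J$, a union bound shows that this has probability at most $2^{m-|J|}$. With $t=(q-r)/2$, Hoeffding's inequality bounds the overall probability by $e^{-2nt^2}+2^{-nt}$.
\end{IEEEproof}

\subsection{One protocol for both privacy requirements}

Let $E$ and $E'$ be the sets of positions erased for Bob and for Eve, respectively.

\begin{protocol}
\label{prot}
The parameters are a rate $r$, the length $m=\lfloor nr\rfloor$, and $p=\min\{1/2,1-\epsilon_1\}$.

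\textbf{Alice} transmits i.i.d.\ uniform bits $X^n$.

\textbf{Bob} independently draws, for each $i$, a point $T_i$ that is uniform on $[0,\epsilon_1)$ if $i\in E$ and uniform on $[\epsilon_1,1)$ otherwise. He sets
\[ L_{\overline C}=\{i:T_i<p\},\qquad L_C=\{i:T_i\ge1-p\} \]
and publishes $(L_0,L_1)$.

\textbf{Alice} draws i.i.d.\ uniform $a_1,\dots,a_n\in\mathbb{F}_2^m$ and publishes them, together with
\[ \tilde K_j=K_j+\sum_{i\in L_j}X_ia_i,\qquad j=0,1. \]

\textbf{Bob} outputs $\hat K_C=\tilde K_C-\sum_{i\in L_C}Y_ia_i$.
\end{protocol}

Here $M=(X^n,a^n)$, and $N$ is the randomness used to draw $T^n$. The $T_i$ are i.i.d.\ uniform on $[0,1)$, and $E=\{i:T_i<\epsilon_1\}$. Since $p\le1/2$, the sets $L_0$ and $L_1$ are disjoint. Since $1-p\ge\epsilon_1$, Bob has received every bit in $L_C$.

To treat all observers at once, let $\Omega=(C,N,E,E',a^n)$. It determines $L_0,L_1$ and is independent of $(K_0,K_1,X^n)$. For $S\in\{E,E',E\cap E'\}$, put
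\[ O_S=(\Omega,\ X^n|_{S^c},\ \tilde K_0,\ \tilde K_1), \]
where $X^n|_{S^c}$ lists the bits outside $S$. The views $V$, $W$ and $(V,W)$ are functions of $O_E$, $O_{E'}$ and $O_{E\cap E'}$, respectively. The next lemma shows that a string stays hidden even from an observer who is handed the other one.

\begin{lemma}
\label{lem:pad}
Let $D$ be $C$ or $\overline C$, let $S$ be as above, and let $q=P[1\in L_D\cap S]$. If $r<q$, then $I(K_D;O_S,K_{\overline D})\to0$ exponentially in $n$.
\end{lemma}

\begin{IEEEproof}
As $K_D$ is independent of $\Omega$, the quantity to be bounded equals $I(K_D;O_S,K_{\overline D}|\Omega)$. Put $J=L_D\cap S$, and fix a value of $\Omega$ for which $\{a_i:i\in J\}$ spans $\mathbb{F}_2^m$. Then $\sum_{i\in J}X_ia_i$ is uniform and independent of $(K_0,K_1,X^n|_{J^c})$, and hence so is $\tilde K_D$. Everything else in $(O_S,K_{\overline D})$ is a function of $(K_{\overline D},X^n|_{J^c})$, because $J$ meets neither $S^c$ nor $L_{\overline D}$. So this value of $\Omega$ contributes zero information.

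Any other value of $\Omega$ contributes at most $m$. Whether $i\in J$ depends only on $T_i$ and on whether $i\in E'$. Lemma~\ref{lem:span} therefore applies, and these other values have exponentially small probability.
\end{IEEEproof}

\subsection{Rates achieved by the protocol}

Rate $0$ is trivially achievable, so the following lemma gives the lower bounds in both theorems.

\begin{lemma}
Protocol~\ref{prot} is 2-private for $0<r<\rho_2$ and 1-private for $0<r<\rho_1$.
\end{lemma}

\begin{IEEEproof}
We check \eqref{eq:err}--\eqref{eq:eve} in turn.
\begin{enumerate}
\item Since $Y_i=X_i$ on $L_C$, we always have $\hat K_C=K_C$.

\item The vector $T^n$ is independent of $(C,K_0,K_1,M,E')$. The reflection $T_i\mapsto1-T_i$ of all its coordinates preserves its law and almost surely swaps Bob's two sets. Hence $C$ is independent of $(K_0,K_1,M,E',L_0,L_1)$, which determines $(U,W)$. Thus $I(C;U,W)=0$, giving \eqref{eq:alice}.

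\item For \eqref{eq:bob}, use Lemma~\ref{lem:pad} with $D=\overline C$. Under 1-privacy take $S=E$, for which
\[ q=\min\{p,\epsilon_1\}=\min\{\epsilon_1,1-\epsilon_1\}\ge\rho_1. \]
Under 2-privacy take $S=E\cap E'$, for which $q=\epsilon_2\min\{p,\epsilon_1\}=\rho_2$.

\item The chain rule and $I(C;W)=0$ give
\begin{align*}
&I(K_0,K_1,C;W)\\
&\quad=I(K_C;W|C)+I(K_{\overline C};W|C,K_C)\\
&\quad\le I(K_C;O_{E'})+I(K_{\overline C};O_{E'},K_C).
\end{align*}
Lemma~\ref{lem:pad} applies to both terms with $q=p\epsilon_2\ge\max\{\rho_1,\rho_2\}$, giving \eqref{eq:eve}.
\end{enumerate}
\end{IEEEproof}

\section{Proof of Converse}
\label{sec:conv}

As in \cite{MDPD14}, the converse only needs the left sides of \eqref{eq:bob} and \eqref{eq:eve} to be $o(n)$. It uses two lemmas. The first says that, given Eve's view, Alice and Bob share no more than the bits that reached Bob and missed Eve.

\begin{lemma}
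\label{lem:dep}
Every protocol, secure or not, satisfies
\begin{equation}
I(U;V|W)\le n\epsilon_2(1-\epsilon_1). \label{eq:dep}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:dep}. The second lemma says that the channel inputs and the transcript reveal both strings.

\begin{lemma}
\label{lem:both}
If $m=O(n)$, $P[\hat K_C\ne K_C]\to0$ and $I(C;U)\to0$, then $H(K_0,K_1|X^n,F)=o(n)$.
\end{lemma}

This statement is from \cite{MDPD14} (see also \cite{WW} for a source-model analogue). So is the intuition that, if only one string could be decoded, Alice would know which one Bob wanted. The proof in \cite{MDPD14} goes through continuity of conditional entropy. In Appendix~\ref{app:both} we turn the intuition itself into a proof.

\begin{lemma}
$C_{2P}\le\rho_2$ and $C_{1P}\le\rho_1$.
\end{lemma}

\begin{IEEEproof}
Let $R$ be achievable in either sense. Since $C$ is part of $V$,
\begin{align*}
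m&=H(K_C|C)\\
 &=I(K_C;W|C)+I(K_C;V|W,C)+H(K_C|V,W).
\end{align*}
The first term is $o(n)$ by \eqref{eq:eve}, and the last is $o(n)$ by \eqref{eq:err} and Fano's inequality. The middle term is at most $I(U;V|W,C)\le I(U;V|W)$. Lemma~\ref{lem:dep} now gives
\begin{equation}
R\le\epsilon_2(1-\epsilon_1). \label{eq:key}
\end{equation}

Next let $O$ be $(V,W)$, $V$ or $W$, and let $\theta$ be $\epsilon_1\epsilon_2$, $\epsilon_1$ or $\epsilon_2$, respectively. The view $O$ contains $F$, and it shows all of $X^n$ apart from $n\theta$ erased bits on average. By Lemma~\ref{lem:both},
\begin{align*}
H(K_0,K_1|O)&\le H(X^n|O)+H(K_0,K_1|X^n,F)\\
&\le n\theta+o(n).
\end{align*}
We compare this with what must be hidden from $O$.
\begin{itemize}
\item Under 2-privacy, $H(K_{\overline C}|V,W)=m-o(n)$ by \eqref{eq:bob}. So $R\le\epsilon_1\epsilon_2$.
\item Under 1-privacy, $H(K_{\overline C}|V)=m-o(n)$ by \eqref{eq:bob}, and $H(K_0,K_1|W)=2m-o(n)$ by \eqref{eq:eve}. So $R\le\epsilon_1$ and $2R\le\epsilon_2$.
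\end{itemize}
Together with \eqref{eq:key}, these are the claimed bounds.
\end{IEEEproof}

With Section~\ref{sec:ach}, this establishes Theorems~\ref{thm:2} and~\ref{thm:1}.

\appendices

\section{Proof of Lemma~\ref{lem:dep}}
\label{app:dep}

In this proof $U,V,W$ denote the views just before a given step. Initially $I(U;V|W)=0$. We bound its increase at each step.

A public message $Q$ from Alice is a function of $U$ and is added to all three views. The new value is
\[ I(U;V|W,Q)\le I(U,Q;V|W)=I(U;V|W). \]
A message from Bob is handled symmetrically.

After a channel use with outputs $Y,Z$, the new value is
\[ I(U;V,Y|W,Z)=I(U;V|W,Z)+I(U;Y|V,W,Z). \]
Since $Z$ is a function of $U$ and fresh noise, the first term is at most $I(U,Z;V|W)=I(U;V|W)$. For the second term, let $\Delta$ indicate whether $Y$ is an erasure. It is a function of $Y$ and is independent of $(U,V,W,Z)$. Hence
\begin{align*}
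I(U;Y|V,W,Z)&=I(U;Y|V,W,Z,\Delta)\\
&\le H(Y|Z,\Delta)\le\epsilon_2(1-\epsilon_1).
\end{align*}
The last step holds because $(Z,\Delta)$ determines $Y$ unless Bob receives the bit and Eve does not, in which case $Y$ has two possible values. Summing over the $n$ channel uses gives \eqref{eq:dep}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:both}}
\label{app:both}

Eve never transmits, so for a given protocol the joint law of $(U,V)$ does not depend on $\epsilon_2$. We may therefore apply \eqref{eq:dep} with $\epsilon_2=0$, where $W=(F,X^n)$. This yields
\begin{equation}
I(U;V|X^n,F)=0. \label{eq:ci}
\end{equation}

For $j=0,1$, let $g_j=g_j(X^n,F)$ be a most likely value of $K_j$ given $(X^n,F)$, and let $A_j$ be the indicator of $g_j\ne K_j$. Both $A_0$ and $A_1$ are functions of $U$. By \eqref{eq:ci}, $g_j$ is still a most likely value of $K_j$ given $(X^n,F,V)$. Since $V$ determines $C$ and $\hat K_C$, the guess $g_C$ is at least as good as Bob's:
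\[ P[A_C=1]\le P[\hat K_C\ne K_C]\to0. \]
In particular, $P[A_0=A_1=1]\to0$ and $H(A_C)\to0$.

Whenever $A_0\ne A_1$, the single bit $A_C$ would tell Alice the value of $C$. Therefore
\begin{align*}
1-I(C;U)=H(C|U)&\le H(A_C)+H(C|U,A_C)\\
&\le H(A_C)+P[A_0=A_1].
\end{align*}
That is,
\[ P[A_0\ne A_1]\le I(C;U)+H(A_C)\to0. \]
So $(g_0,g_1)=(K_0,K_1)$ with probability tending to one, and Fano's inequality gives $H(K_0,K_1|X^n,F)=o(n)$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Kush} E.~Kushilevitz, ``Privacy and communication complexity,'' \emph{SIAM J. Discrete Math.}, vol.~5, no.~2, 1992.

\bibitem{CK} C.~Cr\'epeau and J.~Kilian, ``Achieving oblivious transfer using weakened security assumptions,'' in \emph{Proc. FOCS}, 1988.

\bibitem{Kilian} J.~Kilian, ``Founding cryptography on oblivious transfer,'' in \emph{Proc. STOC}, 1988.

\bibitem{NW} A.~C.~A. Nascimento and A.~Winter, ``On the oblivious-transfer capacity of noisy resources,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

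\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``On oblivious transfer capacity,'' in \emph{Proc. ISIT}, 2007. Extended version in \emph{Information Theory, Combinatorics, and Search Theory}, LNCS 7777, Springer, 2013.

\bibitem{MDPD14} M.~Mishra, B.~K. Dey, V.~M. Prabhakaran, and S.~Diggavi, ``The oblivious transfer capacity of the wiretapped binary erasure channel,'' in \emph{Proc. ISIT}, 2014. arXiv:1404.6614.

\bibitem{MW} U.~Maurer and S.~Wolf, ``Information-theoretic key agreement: From weak to strong secrecy for free,'' in \emph{Proc. EUROCRYPT}, 2000.

\bibitem{AC93} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~4, 1993.

\bibitem{MDPD17} M.~Mishra, B.~K. Dey, V.~M. Prabhakaran, and S.~Diggavi, ``Wiretapped oblivious transfer,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017. arXiv:1604.05668.

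\bibitem{PKL} T.~Pei, W.~Kang, and N.~Liu, ``Capacity results for the wiretapped oblivious transfer,'' arXiv:2207.06363, 2022.

\bibitem{SWY} S.~Suda, S.~Watanabe, and H.~Yamaguchi, ``An improved lower bound on oblivious transfer capacity via interactive erasure emulation,'' in \emph{Proc. ISIT}, 2024. arXiv:2401.14965.

\bibitem{SC} A.~Shekofteh and R.~A. Chou, ``K-out-of-N oblivious transfer over erasure channels: Capacity and reductions,'' arXiv:2611.21359, 2026.

\bibitem{OW} L.~H. Ozarow and A.~D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T Bell Labs. Tech. J.}, vol.~63, no.~10, 1984.

\bibitem{Maurer} U.~Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.

\bibitem{Hoef} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, no.~301, 1963.

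\bibitem{WW} S.~Winkler and J.~Wullschleger, ``On the efficiency of classical and quantum secure function evaluation,'' arXiv:1205.5136, 2012.

\end{thebibliography}

\end{document}
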